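\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfU}{\mathsf U}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hS}{\hat S}
\newcommand{\hQ}{\hat Q}
\newcommand{\hM}{\hat M}
\newcommand{\heta}{\hat\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
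\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Variational Formulas for Block Wishart Matrices:\\ Inner Edges and the Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limiting spectral distribution $\mu$ of $n^{-1}\sum_{i\le n}T_i\otimes x_ix_i^*$, where the $T_i$ are self-adjoint $k\times k$ matrices and the $x_i\in\C^p$ are i.i.d., with $k$ fixed and $n/p\to\alpha$. For isotropic $x_i$ and bounded $T_i$, Montanari and Saeed found variational formulas for the two outer edges of $\mu$, and for its logarithmic potential beyond them. We give formulas for every edge, and for the potential at every point, including the bulk. They allow a general bounded covariance and unbounded indefinite blocks, with a logarithmic moment in the case of the potential. In the isotropic case, the squared distance from a point to the support is the value of a semidefinite program, and the potential is the value of an unconstrained geodesically convex problem.
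\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n\in\C^p$ be i.i.d.\ vectors with $\E[x_ix_i^*]=\Sigma=\Diag(\sigma_j)_{j\le p}$. Write $\sfM_k$ for the complex $k\times k$ matrices and $\sfH_k$ for the self-adjoint ones. Given deterministic $T_i,A_j\in\sfH_k$, we consider
\begin{equation}\label{eq:W}
W:=\frac1n\sum_{i=1}^nT_i\otimes x_ix_i^*+\sum_{j=1}^pA_j\otimes e_je_j^*\in\C^{kp\times kp}
\end{equation}
with $k$ fixed, in the regime
\[
\frac np\to\alpha\in(0,\infty),\qquad \frac1n\sum_{i=1}^n\delta_{T_i}\Rightarrow\nu,\qquad \frac1p\sum_{j=1}^p\delta_{(\sigma_j,A_j)}\Rightarrow\rho .
\]
Here $\nu$ is an arbitrary probability measure on $\sfH_k$. The law $\rho$ has compact support in $[0,\bar\sigma]\times\sfH_k$, and $\sigma$ is not almost surely zero. Outside the random matrix statements, $\E$ and ``a.s.'' refer to $T\sim\nu$ and $(\sigma,A)\sim\rho$. If the $A_j$ coincide, taking $\Sigma$ diagonal is no loss of generality. We call the model \emph{isotropic} if $\rho=\delta_{(1,A)}$ for a fixed $A$. Montanari and Saeed \cite{MS26} treat the isotropic model with $A=0$ and $\nu$ compactly supported.

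Matrices of the form \eqref{eq:W} describe Hessians of empirical risks in $k$-index models \cite{AMS25}, with $T_i$ coming from the loss and $A_j$ from a separable penalty. They also arise as spectral estimators \cite{KMP26}. Kac--Rice counts of critical points involve the logarithmic potential of the Hessian \cite{AMS25,MBB26}. For local minima it is evaluated to the left of the spectrum, but for saddles of extensive index it is evaluated inside. Standard losses, such as that of phase retrieval, give unbounded and indefinite $T_i$.

The limiting spectrum is described by a matrix version of the Marchenko--Pastur equation. Let $\bbH_+$ be the upper half-plane and $\bbH_+^k:=\{S\in\sfM_k:\im S\succ0\}$. Set
\begin{equation}\label{eq:maps}
\begin{aligned}
\eta(S,T)&:=T(I+ST)^{-1}, & Q(S)&:=\E[\eta(S,T)],\\
M(S,z)&:=(A+\sigma Q(S)-zI)^{-1},\qquad & F_z(S)&:=\alpha^{-1}\E[\sigma M(S,z)].
\end{aligned}
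\end{equation}
Let $\cD$ be the set of $S\in\sfH_k$ for which $\eta(S,T)$ exists a.s.\ and is essentially bounded. For compactly supported $\nu$, this means that $\det(I+ST)\neq0$ on $\supp\nu$. The maps \eqref{eq:maps} are well defined for $S\in\bbH_+^k\cup\cD$ and $z\in\bbH_+$ (Lemma~\ref{lem:eta}). In the isotropic model, $S=F_z(S)$ is equivalent to $K(S)=zI$, where
\[
K(S):=A+Q(S)-\alpha^{-1}S^{-1}
\]
is the \emph{$K$-transform}.

\begin{proposition}[Asymptotic characterization]\label{prop:FP}
For $z\in\bbH_+$, the equation $S=F_z(S)$ has a unique solution $\hS(z)\in\bbH_+^k$. For any $S_0\in\bbH_+^k\cup\cD$, the iterates $S_{j+1}(z)=F_z(S_j(z))$ converge to $\hS(z)$ locally uniformly on $\bbH_+$. There is a probability measure $\mu$ on $\R$ with
\[
s_\mu(z):=\int\frac{\mu(\de x)}{x-z}=\frac1k\E\Tr M(\hS(z),z).
\]
If the $(\sigma_j,A_j)$ are uniformly bounded and $\sup_{\|N\|\le1}\E|x_1^*Nx_1-\Tr(\Sigma N)|^2=o(p^2)$, then the empirical spectral distribution of $W$ converges weakly to $\mu$, almost surely.
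\end{proposition}

\begin{remark}
This statement is of a standard type; see \cite{MS26,KMP26} for the isotropic bounded case and \cite{HRS07} for the iteration. Appendix~\ref{app:FP} gives a proof in the present generality.
\end{remark}

\section{Computing functionals of $\mu$ on the whole line}

A \emph{gap} is a connected component of $\R\setminus\supp\mu$, and an \emph{edge} is an endpoint of a gap. We want to compute all edges, as well as the \emph{logarithmic potential}
\[
\Phi(z):=\int\log|x-z|\,\mu(\de x)\in[-\infty,\infty).
\]
Since $\Phi(\bar z)=\Phi(z)$, we take $\im z\ge0$. Whenever $\Phi$ is discussed we assume $\E\log(1+\|T\|)<\infty$, and we put $L(S):=\E\log|\det(I+TS)|$. Theorems~\ref{thm:edge}--\ref{thm:log} concern the isotropic model, for which we define
\[
g(S;z):=\alpha\re\Tr\big((A-zI)S\big)+\alpha L(S)-\log|\det S|-k(1+\log\alpha).
\]
In their setting, Montanari and Saeed \cite[Theorems 1 and 2]{MS26} prove that
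\begin{equation}\label{eq:MS}
\inf\supp\mu=\sup_{S\in\cP_-}\lambda_{\min}(K(S)),\qquad
k\Phi(u)=\inf_{S\in\cP_-}g(S;u)\quad\text{for }u<\inf\supp\mu,
\end{equation}
together with the mirror statements on the right. The set $\cP_-$ consists of the $S\succ0$ with $S^{-1}+T\succ0$ on $\supp\nu$ and with positive definite derivative $DK(S)$. Their proof uses positivity of the resolvent, which fails past the first edge.

For $k=1$, Silverstein and Choi \cite{SC95} showed that the gaps are the images of the intervals on which $K$ is analytic and increasing. For matrices, we need a substitute for the statement that $Q$ has no pole between two points. Call $(S_-,S_+)\in\cD\times\cD$ \emph{ordered} if
\[
S_-\preceq S_+\qquad\text{and}\qquad\eta(S_+,T)\preceq\eta(S_-,T)\quad\text{a.s.}
\]
Let $\cO$ be the set of ordered pairs of invertible matrices. Its definition involves neither $\alpha$ nor any derivative.

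\begin{theorem}[Variational formulas for all edges]\label{thm:edge}
In the isotropic model, with the convention that $(a,b)=\emptyset$ for $a\ge b$,
\[
\R\setminus\supp\mu=\bigcup_{(S_-,S_+)\in\cO}\big(\lambda_{\max}(K(S_-)),\ \lambda_{\min}(K(S_+))\big).
\]
If $u$ lies in the gap $(\zeta_{\rm l},\zeta_{\rm r})$, then
\begin{align*}
\zeta_{\rm r}&=\sup\big\{\lambda_{\min}(K(S_+)):\ (S_-,S_+)\in\cO,\ K(S_-)\preceq uI\big\},\\
\zeta_{\rm l}&=\inf\big\{\lambda_{\max}(K(S_-)):\ (S_-,S_+)\in\cO,\ K(S_+)\succeq uI\big\}.
\end{align*}
\end{theorem}

There is also a convex formulation. For $V\in\sfH_{2k}$, let $V[\chi,\phi]$ denote the associated quadratic form on $\C^k\times\C^k$.

\begin{theorem}[Semidefinite program for the distance to the support]\label{thm:sdp}
In the isotropic model, for every $u\in\R$, the number $\dist(u,\supp\mu)^2$ is the supremum of $t$ over all $(t,V)\in\R\times\sfH_{2k}$ such that $V[\,\cdot\,,0]\ge0$ and
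\begin{equation}\label{eq:LMI}
t\|\psi\|^2+\alpha^{-1}V[\psi,f]\le\big\|(A-uI)\psi+\alpha^{-1}f+\E\phi\big\|^2+\E V[\chi,\phi]
\end{equation}
for all $\psi,f\in\C^k$ and all $\chi,\phi\in L^2(\nu;\C^k)$ with $\phi(T)=T(\psi+\chi(T))$.
\end{theorem}

If $\nu$ is supported on $N$ points, \eqref{eq:LMI} is one linear matrix inequality of size $(N+2)k$. It has the form of a dissipation inequality in the sense of Willems \cite{Wil72}.

Variational formulas for outer edges go back to Lehner \cite{Leh99}, and Kunisky \cite{Kun26} recast Lehner's formulas as semidefinite programs. Parmaks\i z and van Handel \cite{PvH25} treat matrix-valued free Poisson elements, which include positive blocks with a general covariance. Krzakala, Mergny and Piccolo \cite{KMP26} obtained an outer edge formula for bounded indefinite blocks, independently of \cite{MS26}. Inner edges have been described through stable real solutions for $k=1$ \cite{SC95,CH14}, and stability characterizes the gaps of Dyson equations with linear self-energy \cite{AEK20}. We know of no earlier variational formula for inner edges when $k>1$.

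We turn to the potential. The second formula in \eqref{eq:MS} cannot be extended to the bulk by enlarging $\cP_-$, because an infimum of affine functions of $u$ is concave. For the Marchenko--Pastur law, $\Phi''(u)=(\alpha-1)/(2u^2)$ in the bulk, and this takes both signs as $\alpha$ varies. We therefore use a min--max over the contours $G\,\sfU_kH$, where $\sfU_k$ is the unitary group and $G,H\in\GL_k$. For $\|U\|\le1$ and $Z:=HTG$, put
\begin{align*}
\tilde g_{G,H}(U;z):={}&\alpha\re\Tr\big((A-zI)GUH\big)+\frac\alpha2\,\E\log\det(I+ZU+U^*Z^*+ZZ^*)\\
&-\log|\det(GH)|-k(1+\log\alpha).
\end{align*}
The matrix under the expectation equals $(I+ZU)(I+ZU)^*+Z(I-UU^*)Z^*\succeq0$. Hence $\tilde g_{G,H}$ is concave in $U$, and it equals $g(GUH;z)$ when $U$ is unitary.

\begin{theorem}[Variational formula for the potential at every point]\label{thm:log}
In the isotropic model, for every $z$ with $\im z\ge0$, and in particular for every real $z$,
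\begin{equation}\label{eq:log}
k\Phi(z)=\inf_{G,H\in\GL_k}\ \max_{U\in\sfU_k}\ g(GUH;z)=\inf_{G,H\in\GL_k}\ \max_{\|U\|\le1}\ \tilde g_{G,H}(U;z).
\end{equation}
The maximum over $\sfU_k$ depends only on the positive definite matrices $(GG^*,H^*H)$, and is a geodesically convex function of this pair for the affine-invariant metric.
\end{theorem}

For $k=1$ and $A=0$, this says that for all $u\in\R$,
\[
\Phi(u)=\inf_{r>0}\max_{|c|\le1}\Big\{-\alpha urc+\frac\alpha2\E\log(1+2crT+r^2T^2)-\log r\Big\}-1-\log\alpha .
\]
The contours are suggested by superbosonization \cite{LSZ08}, which writes an expected characteristic polynomial as an integral over $\sfU_k$. The proof does not use that identity.

The closest result in the bulk is due to Kargin \cite{Kar26}. He proves a formula conjectured by Speicher for shifted matrix \emph{semicircular} elements, extending the capacity formula of Mai and Speicher \cite{MSp24}. He also reports an independent proof and an unconstrained variant by S.~Yin, which we have not seen. Kargin's functional and constraint are built from the linear self-energy. A linearization puts \eqref{eq:W} in his class for suitable atomic $\nu$ and rational $\alpha$, but the dimension then grows with the number of atoms and with the denominators. Like his, our proof uses geodesic convexity and reaches the real axis through optimal values.

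Our last theorem removes isotropy, an extension anticipated in \cite{MS26}. All variables remain $k\times k$. Define
\[
h(S,Y;z):=\E\log|\det(A+\sigma Y-zI)|+\alpha L(S)-\alpha\re\Tr(YS).
\]
For $a<b$, an ordered pair $(S_-,S_+)$ is a \emph{certificate for $(a,b)$} if $M(S_-,a)$ and $M(S_+,b)$ exist a.s., are essentially bounded, and satisfy
\begin{equation}\label{eq:cert}
M(S_-,a)\preceq M(S_+,b)\ \text{ a.s.},\qquad S_-\preceq F_a(S_-),\qquad F_b(S_+)\preceq S_+ .
\end{equation}

\begin{theorem}[General covariance]\label{thm:gen}
Let $\rho$ be any law as in the introduction.
\begin{enumerate}
\item[(a)] If $(a,b)$ has a certificate, then $\mu((a,b))=0$. If $[a,b]$ lies in a gap, then $(a,b)$ has a certificate. Thus the right edge of the gap containing $u$ is the supremum of the $b$ for which $(u,b)$ has a certificate, and similarly for the left edge.
\item[(b)] For every $z$ with $\im z\ge0$,
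\[
k\Phi(z)=\inf_{C\in\sfM_k,\ P,R\succ0}\ \max_{S\in\sfM_k}\ h(S,\,C+PS^*R;\,z).
\]
\end{enumerate}
\end{theorem}

These theorems are about the measure $\mu$. We make no claim about outliers of $W$, or about convergence of $\log|\det(W-uI)|$ for $u$ in the bulk.

\section{Proofs of Theorems \ref{thm:edge}--\ref{thm:gen}}

We first collect some algebra and state two properties of $\hS$, whose proofs are postponed to Section~\ref{sec:key}. We then derive the formulas.

\paragraph{Preliminaries.}

\begin{lemma}\label{lem:eta}
Let $T\in\sfH_k$ and $S,\Delta\in\sfM_k$, and write $\eta=\eta(S,T)$. If $I+ST$ is invertible, then
\begin{equation}\label{eq:eta}
(I+TS)^{-1}=I-\eta S,\qquad I+T(S+\Delta)=(I+TS)(I+\eta\Delta),
\end{equation}
and $\eta(S+\Delta,T)=(I+\eta\Delta)^{-1}\eta$ whenever this inverse exists. If $B=\im S\succ0$, then $I+ST$ is invertible, $\im\eta=-\eta^*B\eta$, and $\|\eta\|\le\|B^{-1}\|$.
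\end{lemma}
\begin{proof}
The identities follow from $\eta=(I+TS)^{-1}T$. If $v=-TSv$, then $\ip{Sv}{v}$ is real, so $\ip v{Bv}=0$. This gives invertibility when $B\succ0$. The identity for $\eta(S+\Delta,T)$, applied at the base point $S^*$ with $\Delta=2iB$, gives $\eta-\eta^*=-2i\eta^*B\eta$. Therefore $\lambda_{\min}(B)\|\eta\|^2\le\|\eta\|$.
\end{proof}

In particular, $\cD$ is open in $\sfH_k$, and $Q$ is holomorphic near each point of $\bbH^k_+\cup\cD$, with $DQ(S)[\Delta]=-\E[\eta\Delta\eta]$. For $z=u+iy\in\bbH_+$, we write $\heta,\hQ,\hM$ for the maps \eqref{eq:maps} evaluated at $\hS=\hS(z)$. With $B:=\im\hS$ and $\Gamma:=-\im\hQ$, we have
\begin{equation}\label{eq:im}
\Gamma=\E[\heta^*B\heta],\qquad \im\hM=\hM^*(\sigma\Gamma+yI)\hM,\qquad \E[\sigma\im\hM]=\alpha B.
\end{equation}
In the isotropic model $\hM=\alpha\hS$, so
\begin{equation}\label{eq:im-iso}
B=\alpha\hS^*(\Gamma+yI)\hS .
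\end{equation}

We write $[S_-,S_+]:=\{S:S_-\preceq S\preceq S_+\}$.

\begin{lemma}[Order intervals]\label{lem:order}
Let $T,S_\pm\in\sfH_k$ with $\Delta:=S_+-S_-\succeq0$, and suppose $\eta_-:=\eta(S_-,T)$ exists. Then $\eta_+:=\eta(S_+,T)$ exists and satisfies $\eta_+\preceq\eta_-$ if and only if $I+\Delta^{1/2}\eta_-\Delta^{1/2}\succ0$. In that case $\eta(\,\cdot\,,T)$ is defined and nonincreasing on $[S_-,S_+]$.

Likewise, if $X_1\preceq X_2$ are invertible and $X_2^{-1}\preceq X_1^{-1}$, then inversion is defined and nonincreasing on $[X_1,X_2]$.
\end{lemma}
\begin{proof}
Let $N=\Delta^{1/2}\eta_-\Delta^{1/2}$. By Lemma~\ref{lem:eta}, $\eta_+$ exists if and only if $I+N$ is invertible, and then
\[
\eta_--\eta_+=\eta_-\Delta^{1/2}(I+N)^{-1}\Delta^{1/2}\eta_- .
\]
This is positive semidefinite if $I+N\succ0$. Conversely, if it is positive semidefinite, then $N^2(I+N)^{-1}\succeq0$, which forces $I+N\succ0$.

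For $S\in[S_-,S_+]$, write $(S-S_-)^{1/2}=C\Delta^{1/2}$ with $\|C\|\le1$. Then $I+CNC^*\succ0$, so $\eta(S,T)$ exists. Its derivative in a direction $D\succeq0$ is $-\eta D\eta\preceq0$, and the interval is convex. The last claim follows from $X^{-1}=\eta(X-X_1,X_1^{-1})$.
\end{proof}

We also use the Nevanlinna representation \cite{GT00}. A holomorphic $f:\bbH_+\to\sfM_k$ with $\im f\succeq0$ can be written uniquely as
\begin{equation}\label{eq:nev}
f(z)=\re f(i)+\int_{\R\cup\{\infty\}}\frac{1+tz}{t-z}\,\Omega_f(\de t),
\end{equation}
where $\Omega_f$ is a positive matrix measure of total mass $\im f(i)$. By uniqueness, $\Omega_{\E f}=\E\Omega_f$. For an open interval $J$, we have $\Omega_f(J)=0$ if and only if $f$ continues holomorphically across $J$ with self-adjoint values on $J$. In that case \eqref{eq:nev} gives
\begin{equation}\label{eq:nev-bd}
\|f(z)\|\le C_J(z)\|f(i)\|\quad(z\in(\C\setminus\R)\cup J),\qquad f'(x)\succeq\frac{\im f(i)}{1+x^2}\quad(x\in J),
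\end{equation}
with $C_J$ locally bounded and independent of $f$. These facts apply to $\hS$, $\hM$, $-\heta$, $-\hQ$ and $s_\mu$.

\paragraph{The solution in a gap and in the upper half-plane.}

\begin{proposition}\label{prop:real}
Let $J$ be an open interval with $\mu(J)=0$. Then $\hS$ continues across $J$, and for $x\in J$ we have $\hS(x)\in\cD$, $\hS'(x)\succ0$ and $\hS(x)=F_x(\hS(x))$, with $M(\hS(x),x)$ essentially bounded. Almost surely, $M(\hS(x),x)$ and $-\eta(\hS(x),T)$ are defined and nondecreasing on $J$.
\end{proposition}

\begin{proposition}\label{prop:value}
Assume $\E\log(1+\|T\|)<\infty$. Then $\int\log(1+|x|)\,\mu(\de x)<\infty$, and $h$ is upper semicontinuous and plurisubharmonic. For $z\in\bbH_+$, the function $h(\,\cdot\,,\cdot\,;z)$ is smooth near $(\hS,\hQ)$, has zero gradient there, and takes the value $k\Phi(z)$ there. In the isotropic model, the same holds for $g(\,\cdot\,;z)$ on $\GL_k$, at the point $\hS$.
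\end{proposition}

\paragraph{Deriving the formulas for the edges.}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
If $[a,b]$ lies in a gap, then $(\hS(a),\hS(b))$ is a certificate by Proposition~\ref{prop:real}.

Conversely, take a certificate, and let $S\in[S_-,S_+]$ and $x\in(a,b)$. By Lemma~\ref{lem:order}, $\eta(S,T)$ lies between $\eta(S_+,T)$ and $\eta(S_-,T)$. Hence $S\in\cD$ and
\[
M(S_+,b)^{-1}\preceq A+\sigma Q(S)-xI\preceq M(S_-,a)^{-1}.
\]
The second part of the lemma gives $M(S_-,a)\preceq M(S,x)\preceq M(S_+,b)$. By \eqref{eq:cert}, $F_x$ therefore maps $[S_-,S_+]$ into itself. The uniform bound on $M$ also shows that $F$ and $\E M$ are jointly holomorphic near $(S,x)$.

Start the iteration of Proposition~\ref{prop:FP} at any $S_0\in[S_-,S_+]$. By induction, the functions $S_j(z)$ and $\E M(S_j(z),z)$ continue across $(a,b)$ with self-adjoint values there. They have nonnegative imaginary part on $\bbH_+$, and they converge on $\bbH_+$. By \eqref{eq:nev-bd} and Vitali's theorem, they converge on $(\C\setminus\R)\cup(a,b)$. So $s_\mu$ continues across $(a,b)$ with real values, and $\mu((a,b))=0$. For later use, we record that
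\begin{equation}\label{eq:real-iter}
S_j(x)\to\hS(x)\qquad\text{for all }x\in(a,b).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $(S_-,S_+)\in\cO$, and suppose $a:=\lambda_{\max}(K(S_-))<b:=\lambda_{\min}(K(S_+))$. Then
\[
(\alpha S_+)^{-1}\preceq A+Q(S_+)-bI\preceq A+Q(S_-)-aI\preceq(\alpha S_-)^{-1}.
\]
Since $S_-\preceq S_+$, Lemma~\ref{lem:order} allows us to invert this chain:
\[
\alpha S_-\preceq M(S_-,a)\preceq M(S_+,b)\preceq\alpha S_+ .
\]
So the pair is a certificate, and $\mu((a,b))=0$. Conversely, if $a<b$ lie in the same gap, Proposition~\ref{prop:real} gives $(\hS(a),\hS(b))\in\cO$, with $K(\hS(a))=aI$ and $K(\hS(b))=bI$. All three formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
The pair $(0,0)$ is feasible. We show that feasibility of $(r^2,V)$, $r>0$, implies $\dist(u,\supp\mu)\ge r$, and that every $0<r<\dist(u,\supp\mu)$ admits such a $V$.

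Let $(r^2,V)$ be feasible. Take $z\in\bbH_+$ with $\kappa:=r^2-|z-u|^2>0$, and let $y=\im z$. In \eqref{eq:LMI} choose
\[
\psi=-\hS f,\qquad\phi=\heta\psi,\qquad\chi=-\hS\phi .
\]
Then $\phi=T(\psi+\chi)$, and the vector in the norm on the right is $(z-u)\psi$. Let $N\in\sfH_k$ be the matrix of the form $f\mapsto V[-\hS f,f]$, and let $\cL(X):=\alpha\E[\hS^*\heta^*X\heta\hS]$. Then \eqref{eq:LMI} and \eqref{eq:im-iso} read
\[
N+\alpha\kappa\hS^*\hS\preceq\cL(N),\qquad B=\cL(B)+\alpha y\hS^*\hS .
\]
Hence $X:=N+\kappa B/y$ satisfies $X\preceq\cL(X)$. The map $\cL$ preserves order and $\cL(B)\prec B$, so $\cL^j\to0$ and $X\preceq0$.

Since $V[\,\cdot\,,0]\ge0$, we have $-N\preceq C(1+\|\hS\|)I$ with $C$ depending only on $V$. Also $\|\hS\|^2\le\|B\|/(\alpha y)$. Thus
\[
\kappa\|B\|/y\le C\big(1+\sqrt{\|B\|/(\alpha y)}\big).
\]
It follows that $\im s_\mu(x+iy)=O(y)$ as $y\downarrow0$, locally uniformly in $x\in(u-r,u+r)$. So $\mu$ does not charge this interval.

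Now let $0<r<\dist(u,\supp\mu)$. Put $S_\pm=\hS(u\pm r)$ and $\eta_\pm=\eta(S_\pm,T)$. By Proposition~\ref{prop:real}, $\Delta:=S_+-S_-\succ0$. Define
\[
V[\chi,\phi]:=2r\re\ip{\chi+S_-\phi}{\Delta^{-1}(\chi+S_+\phi)},
\]
so that $V[\,\cdot\,,0]\ge0$. Fix $\psi,f,\chi,\phi$ as in \eqref{eq:LMI}, and let $\xi$ be the vector in the norm on the right. For $v\in\C^k$ and $Y_\pm\in\sfH_k$, set
\[
q(v,Y_-,Y_+):=\sup_{w\in\C^k}\Big\{2\re\ip wv-\ip{w+\tfrac\psi2}{Y_-(w+\tfrac\psi2)}+\ip{w-\tfrac\psi2}{Y_+(w-\tfrac\psi2)}\Big\}.
\]
As a supremum of linear functions, $q$ is sublinear and lower semicontinuous. If $Y_+\prec Y_-$, completing the square gives
\[
q(v,Y_-,Y_+)=\re\ip{v-Y_-\psi}{(Y_--Y_+)^{-1}(v-Y_+\psi)}.
\]
We claim that
\begin{align*}
2r\,q(\phi,\eta_-,\eta_+)&\le V[\chi,\phi]\quad\text{a.s.},\\
2r\,q\big(-\alpha^{-1}f-\E\phi,\ A-(u-r)I,\ A-(u+r)I\big)&=\|\xi\|^2-r^2\|\psi\|^2,\\
2r\,q\big(-\alpha^{-1}f,\ (\alpha S_-)^{-1},\ (\alpha S_+)^{-1}\big)&=\alpha^{-1}V[\psi,f].
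\end{align*}
The second line is immediate. The third uses $S_-^{-1}-S_+^{-1}=S_+^{-1}\Delta S_-^{-1}$, which is positive definite because $K(S_\pm)=(u\pm r)I$ and $Q(S_+)\preceq Q(S_-)$.

For invertible $T$, the first line is an equality, since $\phi-\eta_\pm\psi=\eta_\pm(\chi+S_\pm\phi)$ and $\eta_--\eta_+=\eta_+\Delta\eta_-\succ0$. For singular $T$, replace $T$ by $T+\eps I$ and $\phi$ by $(T+\eps I)(\psi+\chi)$, and let $\eps\to0$. The ordering persists for small $\eps$, by the strict criterion of Lemma~\ref{lem:order}.

Finally, the arguments of $q$ in the third line are the expectation of those in the first, plus those in the second. Sublinearity gives \eqref{eq:LMI} with $t=r^2$.
\end{proof}

\paragraph{Deriving the formulas for the potential.}
In each case we exhibit a contour on which the critical point is a global maximum. The next lemma shows that no other contour does better.

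\begin{lemma}\label{lem:three}
Let $\varphi$ be plurisubharmonic on an open subset of $\C^N$. Let $(\theta_\zeta)_{\zeta\in\C}$ be a one-parameter group of maps of this set, holomorphic in $\zeta$, and let $\Lambda$ be invariant under $\theta_{i\tau}$ for $\tau\in\R$. Suppose that $m(t):=\sup_{\theta_t\Lambda}\varphi$ is bounded above on $[0,1]$. Then $m(t)\le(1-t)m(0)+tm(1)$ on $(0,1)$. If $m(0)$ is attained at a point where $\varphi$ is differentiable with zero gradient, then $m(1)\ge m(0)$.
\end{lemma}
\begin{proof}
For $v\in\Lambda$, the function $\zeta\mapsto\varphi(\theta_\zeta v)$ is subharmonic or identically $-\infty$, and is at most $m(\re\zeta)$. The first claim is then the three-lines theorem for subharmonic functions bounded above on a strip \cite[Section 2.3]{Ran95}. Taking $v$ to be the critical maximizer gives $m(t)\ge m(0)-o(t)$ as $t\downarrow0$, and the second claim follows.
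\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The first infimum in \eqref{eq:log} is at most the second. So it suffices to bound the second from above and the first from below.

\emph{Upper bound.} Fix $z=u+iy\in\bbH_+$, and take $G=\hS B^{-1/2}$ and $H=B^{1/2}$. Then $GH=\hS$, so $\tilde g_{G,H}(I;z)=k\Phi(z)$ by Proposition~\ref{prop:value}. The fixed point equation and \eqref{eq:im-iso} give
\begin{equation}\label{eq:GH}
\alpha H(A+\hQ-zI)G=I,\qquad \alpha G^*\Gamma G=I-\alpha yG^*G .
\end{equation}
Put $\tilde\eta:=(I+Z)^{-1}Z=H\heta G$, so that $(I+Z)^{-1}=I-\tilde\eta$. Bounding $\log\det$ by its tangent at $(I+Z)(I+Z)^*$, we get
\[
\tfrac12\log\det(I+ZU+U^*Z^*+ZZ^*)\le\log|\det(I+Z)|+\re\Tr\big((\tilde\eta-\tilde\eta^*\tilde\eta)(U-I)\big).
\]
By \eqref{eq:im}, $\E[\tilde\eta-\tilde\eta^*\tilde\eta]=H\hQ G-G^*\Gamma G$. Using \eqref{eq:GH}, we obtain for $\|U\|\le1$
\begin{equation}\label{eq:up}
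\tilde g_{G,H}(U;z)-k\Phi(z)\le\alpha y\re\Tr\big(G^*G(U-I)\big)\le0 .
\end{equation}
This is the upper bound at $z$, and it shows that $\hS$ maximizes $g(\,\cdot\,;z)$ on $G\,\sfU_kH$.

The same contour works at the real point $u$. Replacing $z$ by $u$ adds $\alpha y\re\Tr(iHGU)$ to $\tilde g_{G,H}$. Hence, by \eqref{eq:up} and Cauchy--Schwarz,
\[
\tilde g_{G,H}(U;u)-k\Phi(z)\le\alpha y\|G\|_F\big(\|G^*+iH\|_F-\|G\|_F\big)\le0,
\]
because $\|G^*+iH\|_F^2=\|G\|_F^2-\Tr B$. As $y\downarrow0$, we have $\Phi(u+iy)\downarrow\Phi(u)$ by monotone convergence. This proves the upper bound on $\R$, also when $\Phi(u)=-\infty$.

\emph{Convexity and lower bound.} By polar decomposition, $G\,\sfU_kH$ depends only on $(GG^*,H^*H)$. The geodesics through this pair are $(Ge^{2tX}G^*,H^*e^{2tY}H)$ with $X,Y\in\sfH_k$, and they reach every other pair at $t=1$. The corresponding contours are $\theta_t(G\,\sfU_kH)$, where
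\[
\theta_\zeta(S)=Ge^{\zeta X}G^{-1}\,S\,H^{-1}e^{\zeta Y}H .
\]
The maps $\theta_{i\tau}$ preserve $G\,\sfU_kH$, so Lemma~\ref{lem:three} gives geodesic convexity.

For $z\in\bbH_+$, start from the contour found above, whose maximizer $\hS$ is a critical point. The lemma shows that the maximum on every contour is at least $k\Phi(z)$. For a fixed contour, the maximum is Lipschitz in $z$, so the inequality extends to $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
On the contour $\{(S,C+PS^*R):S\in\sfM_k\}$ we have
\[
\re\Tr(YS)=\re\Tr(CS)+\|R^{1/2}SP^{1/2}\|_F^2,
\]
while the other terms of $h$ are at most $O(\log(2+\|S\|))$. So the maximum is attained, and it is upper semicontinuous and locally bounded above in $(C,P,R,z)$.

\emph{Upper bound.} For $X,D\in\sfM_k$ and $N\succ0$,
\begin{equation}\label{eq:maj}
\log|\det(I+XD)|\le\re\Tr(XD)+\tfrac12\Tr\big(X^*NX\,DN^{-1}D^*\big).
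\end{equation}
This is the inequality $\log\det(E^*E)\le\Tr(E^*E)-k$ for $E=N^{1/2}(I+XD)N^{-1/2}$.

Fix $z=u+iy\in\bbH_+$, and set $P_0=B^{-1}$ and $R_0=\Gamma+\frac y{2\bar\sigma}I$. Let $\Lambda_0$ be the contour formed by the points $(\hS+\Delta,\hQ+\delta)$ with $\delta=P_0\Delta^*R_0$. On it,
\[
\omega:=\Tr(\delta\Delta)=\Tr(R_0\Delta B^{-1}\Delta^*)=\Tr(B\delta R_0^{-1}\delta^*).
\]
Apply \eqref{eq:maj} with $(X,D,N)=(\heta,\Delta,B)$. By \eqref{eq:eta} and \eqref{eq:im},
\begin{equation}\label{eq:row}
L(\hS+\Delta)-L(\hS)\le\re\Tr(\hQ\Delta)+\omega/2 .
\end{equation}

Next let $w\in\{0,iy\}$, $D=\sigma\delta+wI$ and $N=\sigma\Gamma+yI$. Since $N\succeq\sigma R_0+\frac y2I$,
\[
\begin{pmatrix}\sigma\delta R_0^{-1}\delta^*+\frac{2|w|^2}{y}I&D\\D^*&N\end{pmatrix}
\succeq\sigma\begin{pmatrix}\delta R_0^{-1}\delta^*&\delta\\\delta^*&R_0\end{pmatrix}
+\begin{pmatrix}\frac{2|w|^2}yI&wI\\\bar wI&\frac y2I\end{pmatrix}\succeq0 .
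\]
So $DN^{-1}D^*$ is bounded by the upper left block. Now \eqref{eq:maj} with $X=\hM$, together with \eqref{eq:im}, gives
\begin{equation}\label{eq:col}
\E\log|\det(I+\hM D)|\le\alpha\re\Tr(\hS\delta)+\frac{\alpha\omega}2+\E\Big[\re(w\Tr\hM)+\frac{|w|^2}y\Tr\im\hM\Big].
\end{equation}
The last expectation vanishes for both values of $w$. The left side is the change in the first term of $h$, because
\[
A+\sigma(\hQ+\delta)-(z-w)I=\hM^{-1}(I+\hM D).
\]
The last term of $h$ changes by $-\alpha\re\Tr(\hQ\Delta+\hS\delta)-\alpha\omega$. Adding this to \eqref{eq:col} and to $\alpha$ times \eqref{eq:row}, we find that on $\Lambda_0$
\[
h(\,\cdot\,,\cdot\,;z-w)\le h(\hS,\hQ;z)=k\Phi(z).
\]
The case $w=0$ is the upper bound at $z$. The case $w=iy$ gives it at $u$, on letting $y\downarrow0$.

\emph{Lower bound.} Fix $z\in\bbH_+$ and any contour $\Lambda_1$. In the coordinates $\Delta=R_0^{-1/2}sP_0^{-1/2}$, $\delta=P_0^{1/2}vR_0^{1/2}$, we have
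\[
\Lambda_0=\{v=s^*\},\qquad\Lambda_1=\{v=C'+P's^*R'\},\qquad P',R'\succ0 .
\]
A further unitary change of coordinates preserves the first equation and diagonalizes $P'$ and $R'$. Both contours are then products over the pairs $(s,v)=(s_{ji},v_{ij})\in\C^2$. Their factors are $\{v=\bar s\}$ and $\{v=c+e^{-2\lambda}\bar s\}$, where $c\in\C$ and $\lambda\in\R$ depend on $(i,j)$. On each factor put
\[
\theta_\zeta(s,v)=\begin{cases}\big(s_0+e^{\zeta\lambda}(s-s_0),\ \bar s_0+e^{-\zeta\lambda}(v-\bar s_0)\big),&\lambda\ne0,\quad \bar s_0:=c/(1-e^{-2\lambda}),\\[2pt]
(s-\zeta\bar c/2,\ v+\zeta c/2),&\lambda=0.\end{cases}
\]
Then $\theta_{i\tau}\Lambda_0=\Lambda_0$ and $\theta_1\Lambda_0=\Lambda_1$. Each $\theta_t\Lambda_0$ is a contour of the allowed form, with parameters continuous in $t$. Lemma~\ref{lem:three} and Proposition~\ref{prop:value} give $\max_{\Lambda_1}h\ge k\Phi(z)$. Upper semicontinuity of the maximum in $z$ extends this to $\R$.
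\end{proof}

\paragraph{Some consequences.}
The key step in \cite{MS26} is their Theorem~3, which inverts $K$ to the left of the spectrum. The following extends it to the full resolvent set. Let $K$ be the $K$-transform with $A=0$. Let $\cU$ be the set of $U\in\sfH_k$ such that $0$ lies in a gap of the isotropic model with $A=-U$, and let
\[
\cP:=\{S\in\cD\text{ invertible}:\ DK(S)[D]\succ0\text{ for some }D\succ0\}.
\]

\begin{corollary}\label{cor:K}
The map $K:\cP\to\cU$ is an analytic diffeomorphism. In particular, for $A=0$, we have $u\notin\supp\mu$ if and only if $K(S)=uI$ has a solution in $\cP$.
\end{corollary}
\begin{proof}
Let $S\in\cP$ and $U=K(S)$. For small $\eps>0$, the pair $S_\pm=S\pm\eps D$ lies in $\cO$ by Lemma~\ref{lem:order}, and $K(S_-)\prec U\prec K(S_+)$. Theorem~\ref{thm:edge} with $A=-U$ gives $U\in\cU$. For that model $F_0(S)=S$, so \eqref{eq:real-iter} with $S_0=S$ gives $S=\hS(0)$. Thus $K$ is injective on $\cP$.

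Conversely, let $U\in\cU$. Proposition~\ref{prop:real} for $A=-U$ gives $K(\hS(x))=U+xI$ near $x=0$. So $DK(\hS(0))[\hS'(0)]=I$, and $\hS(0)\in\cP$.

Finally, $\alpha S\,DK(S)[X]\,S=X-\cL(X)$ with $\cL(X)=\alpha\E[S\eta X\eta S]$. On $\cP$ we have $\cL(D)\prec D$, so $\cL^j\to0$ and $DK(S)$ is invertible.
\end{proof}

\begin{remark}[Outer edges]
Suppose the model is isotropic and $\nu$ is compactly supported. Let $\cD_0$ be the set of $S\succ0$ with $S^{-1}+T\succ0$ on $\supp\nu$. By Lemma~\ref{lem:order}, $(\eps I,S)\in\cO$ for $S\in\cD_0$ and small $\eps>0$, and $\lambda_{\max}(K(\eps I))\to-\infty$ as $\eps\downarrow0$. Conversely, $\hS(x)\to0$ as $x\to-\infty$. So for $x<\inf\supp\mu$ the pair $(0,\hS(x))$ is ordered, and $\hS(x)\in\cD_0$. Theorem~\ref{thm:edge} therefore gives $\inf\supp\mu=\sup_{\cD_0}\lambda_{\min}(K(S))$. This is the edge formula in \eqref{eq:MS} without the derivative constraint, in the style of \cite{Leh99,PvH25}.
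\end{remark}

\begin{remark}[Non-Hermitian blocks]
Take $\Sigma=I$, $A_j=0$ and arbitrary $T_i\in\sfM_k$. The Hermitization of $W-\lambda I$ is an isotropic model of block size $2k$, with blocks $\big(\begin{smallmatrix}0&T_i\\T_i^*&0\end{smallmatrix}\big)$ and $A=-\big(\begin{smallmatrix}0&\lambda I\\\bar\lambda I&0\end{smallmatrix}\big)$. At the point $0$, Theorems~\ref{thm:sdp} and~\ref{thm:log} compute the lower edge and the logarithmic mean of the limiting singular value distribution of $W-\lambda I$, for every $\lambda\in\C$.
\end{remark}

\section{Proofs of Propositions \ref{prop:real} and \ref{prop:value}}\label{sec:key}

\paragraph{There are no poles in a gap.}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We have $k^{-1}\E\Tr\Omega_{\hM}=\Omega_{s_\mu}$, and this measure vanishes on $J$. So $\hM$ continues across $J$ for almost every $(\sigma,A)$, and so does $\hS=\alpha^{-1}\E[\sigma\hM]$. By \eqref{eq:nev-bd} and $\|\hM(i)\|\le1$, the matrix $\hM(x)$ is essentially bounded and nondecreasing, and $\hS'(x)\succ0$.

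Choose one such $(\sigma,A)$ with $\sigma>0$. Then $\hQ=\sigma^{-1}(\hM^{-1}+zI-A)$ is meromorphic across $J$. So is $\heta$, for each $T$. Both are self-adjoint on $J$ away from their poles. By \eqref{eq:nev} the poles are simple, and at $x\in J$ the residues are
\[
\Theta:=\lim_{y\downarrow0}iy\,\hQ(x+iy),\qquad\Theta_T:=\lim_{y\downarrow0}iy\,\heta(x+iy)\succeq0 .
\]
By \eqref{eq:nev}, $\im\hS(x+iy)\succeq cyI$ for some $c>0$ and all small $y$. So $y\|\heta\|\le1/c$ by Lemma~\ref{lem:eta}, and $\Theta=\E\Theta_T$ by dominated convergence.

Multiply the identities $\hM(A+\sigma\hQ-zI)=I$ and $(I+T\hS)\heta=T$ by $iy$, and let $y\downarrow0$. After averaging the first over $\rho$, we get
\[
\hS(x)\Theta=0,\qquad\Theta_T+T\hS(x)\Theta_T=0 .
\]
Since $\Theta_T\succeq0$, the first equation forces $\hS(x)\Theta_T=0$ a.s. The second then gives $\Theta_T=0$ a.s., so $\Theta=0$. As $x$ was arbitrary, $\hQ$ has no pole in $J$.

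It follows that $\E\Omega_{-\heta}(J)=\Omega_{-\hQ}(J)=0$. So, almost surely, $\heta$ continues across all of $J$ and is nonincreasing there. It is bounded uniformly in $T$ at each $x\in J$, by \eqref{eq:nev-bd} and $\|\heta(i)\|\le\|(\im\hS(i))^{-1}\|$. The identity $(I+T\hS)(I-\heta\hS)=I$ extends to $J$ by continuity. Thus $\hS(x)\in\cD$ and $\heta(x)=\eta(\hS(x),T)$. The identities defining $\hM$ and $\hS$ extend in the same way.
\end{proof}

\paragraph{The critical value is the potential.}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
The integrands in $h$ are logarithms of moduli of polynomials. Locally they are bounded above by a multiple of $1+\log(1+\|T\|)$. Fatou's lemma and Fubini's theorem give upper semicontinuity and plurisubharmonicity. The same holds for $g$, since $\log|\det S|$ is pluriharmonic on $\GL_k$.

Near $(\hS,\hQ)$, the matrices $\eta$, $(I+TS)^{-1}=I-\eta S$ and $(A+\sigma Y-zI)^{-1}$ are uniformly bounded. So $h$ is finite and smooth there, with differential at $(\hS,\hQ;z)$ equal to
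\[
\de h=\alpha\re\Tr\big((Q(\hS)-\hQ)\,\de S\big)+\re\Tr\big((\E[\sigma\hM]-\alpha\hS)\,\de Y\big)-k\re(s_\mu(z)\,\de z).
\]
The first two terms vanish. Hence $\gamma(z):=h(\hS(z),\hQ(z);z)$ satisfies $\de\gamma=-k\re(s_\mu\,\de z)$.

By \eqref{eq:large} in the appendix, as $y\to\infty$ we have $\|\hS(iy)\|=O(1/y)$ and $\|\hQ(iy)\|=o(y)$, and $\|\heta\hS\|$ is bounded uniformly in $T$. So $L(\hS(iy))\to0$ by dominated convergence, and $\gamma(iy)-k\log y\to0$. Integrating down from infinity and using Tonelli's theorem,
\[
\gamma(iy)-k\log y=k\int_y^\infty\!\!\int\Big(\frac1t-\frac t{x^2+t^2}\Big)\mu(\de x)\,\de t=\frac k2\int\log\Big(1+\frac{x^2}{y^2}\Big)\mu(\de x).
\]
Thus $\mu$ has a logarithmic moment, and $\gamma=k\Phi$ on the positive imaginary axis. The two functions have the same differential on $\bbH_+$, so they agree there.

In the isotropic model, substituting $A+\hQ-zI=(\alpha\hS)^{-1}$ gives $g(\hS;z)=\gamma(z)$. Moreover $\de g=\alpha\re\Tr((K(S)-zI)\,\de S)$, which vanishes at $\hS$.
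\end{proof}

\begin{remark}[Completely positive profiles]
Let $\Psi:\sfM_k\to\sfM_d$ be unital and completely positive, and let $\nu$ be a law on $\sfH_d$. Replace $S$ by $\Psi(S)$ in $\eta$ and in $L$, and set $Q(S)=\E\Psi^*(\eta)$. After normalization, this covers the equation of \cite[Section 5]{PvH25}. The deterministic part of Proposition~\ref{prop:FP} and Theorems~\ref{thm:edge} and~\ref{thm:gen} remain true. One applies Lemmas~\ref{lem:eta} and~\ref{lem:order} to $\Psi(S)$, and only two steps change. For \eqref{eq:row}, take $N=\Psi(B)$ and use $\Psi(\Delta)\Psi(B)^{-1}\Psi(\Delta)^*\preceq\Psi(\Delta B^{-1}\Delta^*)$, which follows from $2$-positivity. In Proposition~\ref{prop:real} one obtains $\hS(x)\Psi^*(\Theta_T)=0$. Writing $\Psi(S)=\sum_jE_j^*SE_j$, this gives $\hS(x)E_j\Theta_T=0$ for each $j$, and hence $\Psi(\hS(x))\Theta_T=0$.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:FP}}\label{app:FP}

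\subsection{Existence, uniqueness and iteration}
Let $c=\E\sigma/\alpha$ and $y=\im z$. Whenever $\im Q(S)\preceq0$, we have $\im M\succ0$ and $\|M\|\le1/y$. So $F_z(S)\in\bbH_+^k$ and $\|F_z(S)\|\le c/y$.

For $z=iy$, let $\cB_r=\{S:\|yS-icI\|\le rc\}$. On $\cB_{1/2}$, Lemma~\ref{lem:eta} and a Neumann series give
\[
\|S\|\le\frac{3c}{2y},\qquad\|\eta\|\le\frac{2y}c,\qquad\|\eta\|\le2\|T\|\ \text{ if }y\ge3c\|T\| .
\]
By dominated convergence, $\sup_{\cB_{1/2}}\|Q\|=o(y)$, so $yM\to iI$ uniformly on $\cB_{1/2}$. Hence $F_{iy}(\cB_{1/2})\subseteq\cB_{1/10}$ for all $y$ beyond some $y_0$. By Cauchy's estimate, $F_{iy}$ is then a $\frac14$-contraction of $\cB_{1/10}$.

For any $S_0\in\bbH_+^k\cup\cD$, we have $S_1(iy)\in\cB_{1/10}$ for large $y$. So $S_j(iy)$ converges to the fixed point in that ball. The $S_j$ are holomorphic and bounded by $c/\im z$. By Vitali's theorem they converge locally uniformly on $\bbH_+$, to a limit $\hS$ that does not depend on $S_0$. The minimum principle for the harmonic functions $\ip v{(\im\hS)v}$ gives $\hS(z)\in\bbH_+^k$, and $\hS=F_z(\hS)$ by continuity. Starting from any solution $S_0\in\bbH^k_+$ at a point $z_0$ shows that $S_0=\hS(z_0)$. We have also shown that, as $y\to\infty$,
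\begin{equation}\label{eq:large}
\hS(iy)\in\cB_{1/10},\qquad\|\heta\hS\|\le3,\qquad\|\hQ(iy)\|=o(y).
\end{equation}
Thus $s=k^{-1}\E\Tr\hM$ maps $\bbH_+$ to itself and satisfies $iy\,s(iy)\to-1$. It is therefore the Stieltjes transform of a probability measure $\mu$.

\subsection{Convergence of the empirical distribution}
First suppose $\|T_i\|\le\ell$ for all $i$, and fix $z=iy$ with $y$ large. Let $X_i=n^{-1/2}I_k\otimes x_i$ and $\cR=(W-zI)^{-1}$, and let $\cR_i$ be the resolvent with the $i$th sample removed. Put
\begin{gather*}
\pi(N)=n^{-1}(\mathrm{id}\otimes\Tr)\big((I_k\otimes\Sigma)N\big),\qquad S_n=\pi(\E\cR),\qquad Q_n=\frac1n\sum_i\eta(S_n,T_i),\\
\bar\cR=\Big(\sum_jA_j\otimes e_je_j^*+Q_n\otimes\Sigma-zI\Big)^{-1}.
\end{gather*}
We take $y$ so large that $\ell\|S_n\|\le1/2$.

Let $N$ be deterministic with bounded norm. Removing or changing one sample changes $\cR$ by a matrix of rank at most $2k$ and norm at most $2/y$. By McDiarmid's inequality, $n^{-1}\Tr(N\cR)$ concentrates around its mean with exponential tails. Together with the assumption on quadratic forms, this gives
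\[
X_i^*\cR_iNX_i-\pi(\E[\cR]N)\to0\quad\text{in }L^2,\text{ uniformly in }i .
\]
Let $\eta_i=\eta(X_i^*\cR_iX_i,T_i)$. Woodbury's identity gives $T_iX_i^*\cR=\eta_iX_i^*\cR_i$ and $\eta_i=T_i-T_iX_i^*\cR X_iT_i$. By the resolvent identity,
\[
\frac1n\E\Tr N(\bar\cR-\cR)=\frac1n\sum_i\E\Tr\big(\eta_i\,X_i^*\cR_iN\bar\cR X_i\big)-\Tr\big(Q_n\,\pi(\E[\cR]N\bar\cR)\big).
\]
We have $\eta_i-\eta(S_n,T_i)\to0$ in probability. The traces in the sum are bounded by a multiple of $1+\|X_i\|^4$, which is uniformly integrable because $\|X_i\|^2$ converges in $L^2$. So the right side tends to zero.

Taking $N=e_ae_b^*\otimes\Sigma$ shows that every limit point of $S_n$ solves $S=F_z(S)$. It then lies in $\bbH_+^k$, and so equals $\hS(z)$. Taking $N=I$ shows that the empirical Stieltjes transform converges to $s_\mu(iy)$ almost surely, for each large $y$. This gives almost sure weak convergence.

In general, replace $T$ by $T\min(1,\ell/\|T\|)$, and let $\mu_\ell$ be the resulting limit. By the rank inequality, the empirical distribution function changes by at most $\alpha\,\nu(\|T\|\ge\ell)+o(1)$. The threshold $y_0$ above can be chosen independently of $\ell$. For $y>y_0$, the truncated solutions lie in $\cB_{1/10}$, and by dominated convergence their limit points as $\ell\to\infty$ solve $S=F_{iy}(S)$. Hence $\mu_\ell\Rightarrow\mu$, which completes the proof.\hfill$\square$

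\end{document}
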